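\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\im}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\one}{\mathbf 1}

\title{On time dependent Schr\"odinger equations with increasing spectral gaps:\\
a short proof of the bounds on Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\im\partial_t\psi=(H+V(t))\psi$, where $H$ is a positive self-adjoint operator with increasing spectral gaps and $V(t)$ is a symmetric, possibly unbounded, perturbation. Maspero and Robert proved that the Sobolev norms of the solutions are $O(t^\varepsilon)$ for all $\varepsilon>0$ if $V$ is smooth in time, and are bounded by a power of $\log t$ if $V$ is analytic in time. We give a short proof of both theorems. It treats one gap of $H$ at a time, by an elementary iteration for a Riccati equation, and needs no spectral theory of $H+V(t)$. It also covers Gevrey perturbations, and gives an optimal logarithmic exponent which does not depend on the order of $V$.
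\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Introduction}

This paper is concerned with the large time behavior of the solutions of
\begin{equation}\label{eq:sc}
\im\partial_t\psi(t)=L(t)\psi(t),\qquad L(t)=H+V(t),
\end{equation}
in the scale $\cH^k=D(H^{k/2})$ of a positive self-adjoint operator $H$. The propagator $\cU(t,s)$ is unitary in $\cH^0$, but its norm in $\cH^k$, $k>0$, may grow. The growth is very slow when the gaps in the spectrum of $H$ widen at high energy, as they do for the Laplacian on a sphere or for an anharmonic oscillator on the line.

The use of adiabatic theory in this problem originates with Howland \cite{how}, Joye \cite{joy} and Nenciu \cite{nen}; see also \cite{bajo}. Nenciu obtained a $t^\varepsilon$ bound on the energy for bounded perturbations. Maspero and Robert \cite[Theorems 1.8 and 1.9]{MR} extended it to unbounded perturbations and higher norms, and proved a logarithmic bound when $V$ is analytic in time. Our purpose is to give a simpler proof of these two theorems, in their full generality.

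A second approach uses the structure of $V$ in the space variables. It was developed on tori and Zoll manifolds by Bourgain \cite{bo1,bo2} and Delort \cite{del}, with refinements for analytic, Gevrey and Denjoy--Carleman potentials in \cite{wang,FZ,WX}. Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} proved $t^\varepsilon$ bounds by a normal form in an abstract algebra of pseudodifferential operators. These works reach situations which are not considered here, such as tori of higher dimension or perturbations of higher order. They need more structure, however, and do not contain the theorems of \cite{MR}.

\subsection{Main result}

Let $H\geq c>0$ be self-adjoint in a Hilbert space $\cH^0$, and put $\norm{\psi}_k:=\norm{H^{k/2}\psi}_0$. We write $\cL(\cH^k)$ for the bounded operators on $\cH^k$, $C_b^\infty$ for the smooth maps which are bounded together with each derivative, and $\la t\ra=(1+t^2)^{1/2}$. The operators $V(t)$, $t\in\R$, are always assumed symmetric on $\cH^2$. The following two assumptions are those of \cite{MR}.

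\begin{itemize}
\item[(Hgap)] There are bounded intervals $\sigma_1<\sigma_2<\cdots$ covering $\sigma(H)$, and constants $\mu,\alpha,\beta>0$, such that
\[
\alpha^{-1}p^\mu\leq {\rm dist}(\sigma_p,\sigma_{p+1})\leq\alpha\, p^\mu,\qquad
{\rm diam}\,\sigma_p\leq\beta\, p^\mu,\qquad \forall p\geq1 .
\]
We set $\kappa:=\mu/(\mu+1)$.
\item[(Vs$)_n$] For some $0\leq\nu<\kappa$, the map $W(t):=V(t)H^{-\nu}$ is in $C_b^\infty(\R,\cL(\cH^k))$ for all $0\leq k\leq 2n$.
\end{itemize}

\begin{theorem}\label{thm:smooth}
Assume {\rm (Hgap)} and {\rm (Vs$)_n$}. For every real $0<k\leq2n$ and every $\varepsilon>0$ there is $C>0$ such that
\begin{equation}\label{eq:smooth}
\norm{\cU(t,s)\psi}_k\leq C\norm{\psi}_k+C\la t-s\ra^{\varepsilon}\norm{\psi}_0,
\qquad\forall \psi\in\cH^k,\ \forall t,s\in\R .
\end{equation}
In particular $\norm{\cU(t,s)}_{\cL(\cH^k)}\leq C'\la t-s\ra^\varepsilon$.
\end{theorem}

For the second result we quantify the regularity in time. Let $\gamma\geq1$.
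\begin{itemize}
\item[(Vg$)_{n,\gamma}$] Condition (Vs$)_n$ holds, and there are $c_0,c_1>0$ such that
\[
\sup_{t\in\R}\norm{\partial_t^\ell W(t)}_{\cL(\cH^k)}\leq c_0\,c_1^\ell\,(\ell!)^\gamma,
\qquad\forall\ell\geq0,\quad 0\leq k\leq 2n .
\]
\end{itemize}
By interpolation it suffices to check this for $k=0$ and $k=2n$. The case $\gamma=1$ is the analyticity assumption (Va$)_n$ of \cite{MR}.

\begin{theorem}\label{thm:an}
Assume {\rm (Hgap)} and {\rm (Vg$)_{n,\gamma}$}. For every real $0<k\leq2n$ there is $C>0$ such that
\begin{equation}\label{eq:an}
\norm{\cU(t,s)\psi}_k\leq C\norm{\psi}_k+C\big(\log(2+|t-s|)\big)^{\frac{\gamma k}{2\kappa}}\norm{\psi}_0,
\qquad\forall \psi\in\cH^k,\ \forall t,s\in\R .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:smooth} contains \cite[Theorem 1.8]{MR}. For $\gamma=1$, Theorem \ref{thm:an} contains \cite[Theorem 1.9]{MR}, where the exponent is $\frac{k}{2(\kappa-\nu)}$. (That bound is written with $\log\la t-s\ra$, so it has to be read for $|t-s|\geq1$.) The exponent in \eqref{eq:an} is smaller when $\nu>0$, and it cannot be lowered for any $\mu$ and $\gamma$; see Proposition \ref{prop:opt}. The possibility of a Gevrey version was pointed out, without proof, in \cite{MR}.
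\end{remark}

\begin{remark}
The conditions {\rm (H0)--(H2)} of \cite{MR} are not needed, apart from the symmetry of $V$. The results of \cite{MR} on well-posedness and polynomial growth for general $L(t)$ are neither used nor reproved here.
\end{remark}

\subsection{Scheme of the proof}

Consider one gap $(a,b)$ of $H$, and the spectral projectors $P,Q$ of $H$ below and above it. There are three steps.
\begin{itemize}
\item[(i)] We find a small operator $X(t)=QX(t)P$ which solves, up to a very small error, the Riccati equation expressing that the graph of $X(t)$ is invariant under the flow (Lemma \ref{lem:ric}).
\item[(ii)] By unitarity, solutions which start on the graph leave it very slowly (Lemma \ref{lem:leak}).
\item[(iii)] We sum over a lacunary sequence of gaps. Low energies are controlled by the $\cH^0$ norm (Proposition \ref{prop:sum}).
\end{itemize}
The two theorems differ only in the choice of the parameters in step (i).

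The proof in \cite{MR} corrects all the clusters simultaneously and keeps self-adjointness at each stage. It therefore builds a sequence of Hamiltonians, locates their spectra, estimates their Riesz projectors, and compares their powers with those of $H$. The analytic case then takes a second induction. We avoid all this by using the oblique projector $P+X(t)$, whose equation is only quadratic in $X$, and by never making different gaps interact. The only operator to be inverted is the fixed map $X\mapsto[H,X]$, and a geometric series does it.

The ingredients have a long history. The operator $P+X$ is Bloch's wave operator \cite{blo}; see \cite{JK} for its time dependent version, and \cite{SGF,SYB} for recent applications to leakage across gaps. Decoupling by a Riccati equation is also classical in singular perturbation theory \cite{cha}, and the series inverting $[H,\cdot\,]$ can be found in \cite{BR}. Iterating an invariance equation and stopping at the best order is the method of Neishtadt \cite{nei} and MacKay \cite{mac}. Exponential and Gevrey estimates for almost invariant subspaces were proved by Nenciu \cite{nen93}. The selection of dyadic gaps and the time dependent energy threshold are taken from \cite{MR}. Our contribution is to combine these ideas in a way which handles unbounded perturbations and the norms $\norm{\cdot}_k$ directly.

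\vspace{1em}
\noindent{\em Organization of the paper:} Section \ref{sec:ex} recalls the definition of the propagator. Section \ref{sec:smooth} contains the three steps and the proof of Theorem \ref{thm:smooth}. Theorem \ref{thm:an} and its optimality are proved in Section \ref{sec:an}. Two examples are given in Section \ref{sec:app}.

\section{Existence of the propagator}\label{sec:ex}

We need the flow only in $\cH^0$, where it is given by a classical result of Kato \cite{kato} (see also \cite{SG}).

\begin{theorem}[Kato]
Let $L(t)$, $t\in\R$, be self-adjoint operators with a common domain $D$, such that $t\mapsto L(t)\psi$ is $C^1$ for each $\psi\in D$. Then there is a unique strongly continuous family of unitary operators $\cU(t,s)$, with $\cU(s,s)=1$ and $\cU(t,r)\cU(r,s)=\cU(t,s)$, such that for each $\psi\in D$ the map $t\mapsto\cU(t,s)\psi$ is a $C^1$ solution of \eqref{eq:sc} with values in $D$.
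\end{theorem}

Since $\nu<1$, the operator $V(t)=W(t)H^\nu$ has relative bound zero with respect to $H$. By the Kato--Rellich theorem $L(t)$ is self-adjoint on $D=\cH^2$, so Kato's theorem applies.

If $v\in C^1(\R,\cH^0)$ takes values in $\cH^2$ and $\im\dot v=Lv+f$ with $f$ continuous, then
\begin{equation}\label{eq:duh}
v(t)=\cU(t,s)v(s)-\im\int_s^t\cU(t,r)f(r)\,dr .
\end{equation}
To see this, differentiate in $r$ the scalar product of $v(r)$ with $\cU(r,t)\psi$, for $\psi\in\cH^2$. The case $f=0$ shows that $\cU$ is the propagator considered in \cite{MR}. The invariance of $\cH^k$ will come out of the proof.

\section{Growth of norms for perturbations smooth in time}\label{sec:smooth}

From now on (Hgap) and (Vs$)_n$ are assumed and $k\in(0,2n]$ is fixed. The letters $c,C$ denote positive constants which do not depend on the times, on the initial datum or on the gap.

\subsection{Spectral properties of $H$}

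By (Hgap), $\inf\sigma_{p+1}-\inf\sigma_p$ is comparable to $p^\mu$. Hence $\inf\sigma_p$ is comparable to $p^{\mu+1}$ for large $p$. Keep only the gaps between $\sigma_p$ and $\sigma_{p+1}$ with $p=q^j$, $j\geq1$, where $q$ is a large integer. We obtain intervals $(a_j,b_j)$, disjoint from $\sigma(H)$, such that
\begin{equation}\label{eq:gaps}
1\leq a_j<b_j,\qquad 2b_j\leq b_{j+1}\leq Cb_j,\qquad g_j:=b_j-a_j\geq c\,b_j^\kappa .
\end{equation}
Nothing else from (Hgap) will be used. We put
\[
P_j:=\one_{(0,a_j]}(H),\qquad Q_j:=1-P_j=\one_{[b_j,\infty)}(H).
\]

\subsection{Adiabatic approximation}

Let $\cB$ be the Banach algebra of the operators which are bounded on both $\cH^0$ and $\cH^k$, with the larger of the two operator norms. Then $W\in C_b^\infty(\R,\cB)$, and $\norm{f(H)}_\cB\leq\sup_{\sigma(H)}|f|$. Given $h>0$, we define for $A\in C_b^\infty(\R,\cB)$
\[
|A|_m:=\sum_{\ell=0}^m\frac{h^\ell}{\ell!}\,\sup_{t\in\R}\norm{\partial_t^\ell A(t)}_\cB .
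\]
These norms increase with $m$, and $|A|_0=\sup_t\norm{A(t)}_\cB$. The Leibniz rule and a shift of the index give
\begin{equation}\label{eq:alg}
|AB|_m\leq|A|_m|B|_m,\qquad |\dot A|_{m-1}\leq\frac mh\,|A|_m .
\end{equation}

Fix one of the gaps and drop the index $j$. We call a family $X(t)$ {\em admissible} if $X=QXP$, its range lies in $\cH^2$, and $HX\in C_b^\infty(\R,\cB)$. In this case $Z:=P+X$ is a projector onto the graph of $X$, and $1-Z=Q-X$. The failure of this graph to be invariant is measured by
\begin{equation}\label{eq:R}
R(X):=(1-Z)LZ-\im\dot Z=[H,X]+(Q-X)V(P+X)-\im\dot X .
\end{equation}
All the terms belong to $C_b^\infty(\R,\cB)$, because $HP$, $HX$ and $XH=X(PH)$ do. Note also that $R(X)=Q\,R(X)\,P$.

\begin{lemma}\label{lem:ric}
Let $M\geq1$ be an integer, $h>0$ and $K\geq|W|_M$. Suppose that
\[
\theta:=\frac{4Kb^\nu+M/h}{g}\leq\frac12 .
\]
Then there is an admissible $X$ with
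\[
|X|_0\leq\frac{2Kb^\nu}{g},\qquad |R(X)|_0\leq Kb^\nu\,\theta^M .
\]
\end{lemma}

The proof is given in Section \ref{sec:proof}. We first draw the consequences.

\begin{lemma}\label{lem:leak}
Let $X$ be admissible with $|X|_0\leq1$, and let $\rho:=|R(X)|_0$. Then
\[
\norm{(1-Z(t))\,\cU(t,s)\,Z(s)}_{\cL(\cH^0)}\leq8\rho\,|t-s|,\qquad\forall t,s\in\R .
\]
\end{lemma}

\begin{proof}
Both $Z$ and $1-Z$ have norm at most $2$, so we may assume $\rho|t-s|\leq1$. Take $\psi\in\cH^0$. The operator $PLZ$ is bounded and continuous in time, so the equation $\im\dot x=PLZx$, $x(s)=P\psi$, has a global solution in $P\cH^0$. Put $v:=Zx$ and $R:=R(X)$. Using \eqref{eq:R} together with $ZP=Z$, $RP=R$ and $Pv=x$, we get
\[
\im\dot v=\im\dot Zx+ZLZx=LZx-Rx=Lv-Rv,\qquad v(s)=Z(s)\psi .
\]
By \eqref{eq:duh} and Gronwall's lemma, $\norm{v(r)}_0\leq e^{\rho|r-s|}\norm{v(s)}_0$. Applying \eqref{eq:duh} again,
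\[
\norm{v(t)-\cU(t,s)Z(s)\psi}_0\leq\big(e^{\rho|t-s|}-1\big)\norm{v(s)}_0\leq4\rho|t-s|\,\norm\psi_0 .
\]
It remains to apply $1-Z(t)$, which annihilates $v(t)$.
\end{proof}

\begin{proposition}\label{prop:sum}
Suppose that for each large $j$ we are given $X_j$, admissible for the gap $(a_j,b_j)$, with $|X_j|_0\leq Cb_j^{\nu-\kappa}$. Let $\rho_j:=|R(X_j)|_0$. Then there are $C,E_0$ such that, for all $E\geq E_0$, $t,s\in\R$ and $\psi\in\cH^k$,
\begin{equation}\label{eq:sum}
\norm{\cU(t,s)\psi}_k\leq C\norm\psi_k+C\Big(E^{k/2}+|t-s|\sum_{b_j\geq E}b_j^{k/2}\rho_j\Big)\norm\psi_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the first index with $b_J\geq E$. For $E_0$ large, \eqref{eq:gaps} gives $b_J\leq CE$ and
\[
\eta:=\sum_{j\geq J}|X_j|_0\leq CE^{\nu-\kappa}\leq1 .
\]
Put $\phi:=\cU(t,s)\psi$ and let $J\leq j\leq N$. Write $Q_j\phi=X_j(t)\phi+(1-Z_j(t))\phi$, and in the last term split $\psi=Z_j(s)\psi+(Q_j-X_j(s))\psi$. Lemma \ref{lem:leak} gives
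\begin{equation}\label{eq:tail}
\norm{Q_j\phi}_0\leq\norm{X_j(t)\phi}_0+2\norm{X_j(s)\psi}_0+2\norm{Q_j\psi}_0+8\rho_j|t-s|\,\norm\psi_0 .
\end{equation}
Since $X_j=Q_jX_jP_N$, we have at every time
\begin{equation}\label{eq:Xk}
b_j^{k/2}\norm{X_ju}_0\leq\norm{X_jP_Nu}_k\leq|X_j|_0\,\norm{P_Nu}_k,\qquad\forall u\in\cH^0 .
\end{equation}
Moreover \eqref{eq:gaps} implies, for $\lambda>0$,
\[
\lambda^k\,\one_{\lambda\leq a_N}\leq b_J^k+C\sum_{j=J}^Nb_j^k\,\one_{\lambda\geq b_j},
\qquad\sum_{j\geq1}b_j^k\,\one_{\lambda\geq b_j}\leq C\lambda^k .
\]
By the spectral theorem these inequalities yield
\[
\norm{P_N\phi}_k^2\leq b_J^k\norm\psi_0^2+C\sum_{j=J}^Nb_j^k\norm{Q_j\phi}_0^2,
\qquad\sum_{j\geq1}b_j^k\norm{Q_j\psi}_0^2\leq C\norm\psi_k^2 .
\]
Multiply \eqref{eq:tail} by $b_j^{k/2}$, use \eqref{eq:Xk}, and take the $\ell^2$ norm over $J\leq j\leq N$. We obtain
\[
\norm{P_N\phi}_k\leq C\eta\,\norm{P_N\phi}_k+C\norm\psi_k
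+C\Big(E^{k/2}+|t-s|\sum_{j\geq J}b_j^{k/2}\rho_j\Big)\norm\psi_0,
\]
with $C$ independent of $E$ and $N$. The left-hand side is finite, and $C\eta\leq1/2$ if $E_0$ is large. We absorb the first term and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Fix $M$ so large that
\[
\frac k2+\nu-M(\kappa-\nu)\leq-\frac{k}{2\varepsilon},
\]
and take $h=1$, $K=|W|_M$. For the $j$-th gap we have $\theta\leq Cb_j^{\nu-\kappa}$, so Lemma \ref{lem:ric} applies for large $j$. It provides $X_j$ as in Proposition \ref{prop:sum}, with $b_j^{k/2}\rho_j\leq Cb_j^{-k/(2\varepsilon)}$. The sum in \eqref{eq:sum} is then at most $CE^{-k/(2\varepsilon)}$. The choice $E=E_0\la t-s\ra^{2\varepsilon/k}$ gives \eqref{eq:smooth}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ric}}\label{sec:proof}

For admissible $X$ and $0\leq m\leq M$, put $[X]_m:=b^{-1}|HX|_m$. From $X=(QH^{-1})HX$, $VX=W(QH^{\nu-1})HX$ and $VP=W(H^\nu P)$ we get
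\begin{equation}\label{eq:VX}
|X|_m\leq[X]_m,\qquad|VX|_m\leq Kb^\nu[X]_m,\qquad|VP|_m\leq Kb^\nu .
\end{equation}

\noindent{\bf The linear term.} For $Y=QYP\in C_b^\infty(\R,\cB)$ define
\[
\Gamma Y:=H^{-1}\sum_{p\geq0}(QH^{-1})^p\,Y\,(PH)^p .
\]
The $p$-th term of the series has norm at most $(a/b)^p|Y|_m$, and $(1-a/b)^{-1}=b/g$. Thus $\Gamma Y$ is admissible. The commutator with $H$ telescopes, and
\begin{equation}\label{eq:Gamma}
[H,\Gamma Y]=Y,\qquad[\Gamma Y]_m\leq g^{-1}|Y|_m .
\end{equation}

\noindent{\bf The quadratic term.} Let $F(X):=(Q-X)V(P+X)$. Then
\[
F(X')-F(X)=(Q-X')\,V(X'-X)-(X'-X)\,V(P+X),
\]
so \eqref{eq:alg} and \eqref{eq:VX} give
\begin{equation}\label{eq:lip}
|F(X')-F(X)|_m\leq4Kb^\nu\,[X'-X]_m\qquad\text{if }[X]_m\leq1,\ [X']_m\leq1 .
\end{equation}

\noindent{\bf The iteration.} In this paragraph the subscript of $X$ counts the steps. Define
\[
X_0:=0,\qquad R_m:=R(X_m),\qquad X_{m+1}:=X_m-\Gamma R_m .
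\]
By \eqref{eq:R} and \eqref{eq:Gamma},
\begin{equation}\label{eq:rec}
R_0=QVP,\qquad R_{m+1}=F(X_{m+1})-F(X_m)+\im\,\partial_t(\Gamma R_m).
\end{equation}
We claim that, for $0\leq m\leq M$,
\begin{equation}\label{eq:ind}
[X_m]_{M-m}\leq\frac{Kb^\nu}{g}\sum_{0\leq p<m}\theta^p,\qquad|R_m|_{M-m}\leq Kb^\nu\theta^m .
\end{equation}
For $m=0$ this follows from \eqref{eq:VX}. Assume it for some $m<M$. By \eqref{eq:Gamma},
\[
[X_{m+1}-X_m]_{M-m}=[\Gamma R_m]_{M-m}\leq\frac{Kb^\nu}{g}\,\theta^m,
\]
which gives the first inequality at step $m+1$. In particular $[X_m]_{M-m}$ and $[X_{m+1}]_{M-m}$ are at most $2Kb^\nu/g\leq1$. Hence \eqref{eq:rec}, \eqref{eq:lip}, \eqref{eq:alg} and \eqref{eq:VX} yield
\[
|R_{m+1}|_{M-m-1}\leq\Big(4Kb^\nu+\frac Mh\Big)[\Gamma R_m]_{M-m}\leq Kb^\nu\theta^{m+1}.
\]
This proves \eqref{eq:ind}, and $X:=X_M$ has the required properties. \qed

\section{Growth of norms for perturbations analytic in time}\label{sec:an}

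Analytic and Gevrey perturbations are treated together. We only have to let the number of steps depend on the gap.

\begin{proof}[Proof of Theorem \ref{thm:an}]
For the $j$-th gap, with $j$ large, choose
\[
M=\Big\lfloor\Big(\frac{g_j}{8c_1}\Big)^{1/\gamma}\Big\rfloor,\qquad h=\frac1{2c_1M^{\gamma-1}} .
\]
Since $\ell!\leq M^\ell$ for $\ell\leq M$, assumption (Vg$)_{n,\gamma}$ gives
\[
|W|_M\leq c_0\sum_{\ell=0}^M2^{-\ell}\Big(\frac{\ell!}{M^\ell}\Big)^{\gamma-1}\leq2c_0=:K .
\]
Moreover $M/h=2c_1M^\gamma\leq g_j/4$, so $\theta\leq Cb_j^{\nu-\kappa}+1/4\leq1/2$ for large $j$. Lemma \ref{lem:ric} provides $X_j$ as in Proposition \ref{prop:sum}, with $\rho_j\leq Kb_j^\nu\,2^{-M}$. As $M\geq c\,b_j^{\kappa/\gamma}$, it follows that
\[
\sum_{b_j\geq E}b_j^{k/2}\rho_j\leq C\exp\big(-cE^{\kappa/\gamma}\big).
\]
Take $E=\big(A\log(2+|t-s|)\big)^{\gamma/\kappa}$ in \eqref{eq:sum}, with $A$ a large constant. This gives \eqref{eq:an}.
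\end{proof}

The next example is not needed for the theorems. It shows that the exponent is optimal, by driving one resonant transition after another, in the spirit of Bourgain's example \cite{bo1}.

\begin{proposition}\label{prop:opt}
Let $\mu>0$ and $\gamma\geq1$. There exist $H$ satisfying {\rm (Hgap)}, $V$ satisfying {\rm (Vg$)_{n,\gamma}$} for all $n$ with $\nu=0$, a vector $\psi\in\bigcap_k\cH^k$ and times $T_p\to\infty$ such that, for every $k>0$,
\[
\norm{\cU(T_p,0)\psi}_k\geq c_k\big(\log(2+T_p)\big)^{\frac{\gamma k}{2\kappa}},\qquad c_k>0 .
\]
\end{proposition}

\begin{proof}
Let $(e_p)_{p\geq1}$ be the standard basis of $\ell^2(\N)$, and $He_p=p^{\mu+1}e_p$. Put
\[
\omega_p:=(p+1)^{\mu+1}-p^{\mu+1},\qquad\epsilon_p:=\exp\big(-\omega_p^{1/\gamma}\big),
\]
and choose $p_0$ with $\sum_{p\geq p_0}\epsilon_p\leq1/4$. Let $T_{p_0}=0$, $T_{p+1}=T_p+\pi/(2\epsilon_p)$ and $I_p=[T_p,T_{p+1}]$. Let $\chi_p$ be the convolution of $\one_{I_p}$ with $\pi^{-1/2}e^{-t^2}$. Denote by $S_p$ the operator which exchanges $e_p$ and $e_{p+1}$ and annihilates the other basis vectors. Define
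\[
V(t):=\sum_{p\geq p_0}\epsilon_p\,\chi_p(t)\,e^{-\im tH}S_p\,e^{\im tH}.
\]
This is a symmetric tridiagonal matrix with entries $\epsilon_p\chi_p(t)e^{\pm\im\omega_pt}$. The function $\chi_p$ is entire and bounded by $e$ on $|{\rm Im}\,t|\leq1$, so $|\partial_t^m\chi_p|\leq e\,m!$ on $\R$. Also $\epsilon_p\omega_p^m\leq(\gamma^mm!)^\gamma$. By the Leibniz rule, the $\ell$-th derivative of each entry is at most $e(1+\gamma^\gamma)^\ell(\ell!)^\gamma$. Since the matrix is tridiagonal, (Vg$)_{n,\gamma}$ follows for every $n$.

Take $\psi=e_{p_0}$. Then $u(t):=e^{\im tH}\cU(t,0)\psi$ solves $\im\dot u=\sum_p\epsilon_p\chi_p(t)S_pu$. If each $\chi_p$ is replaced by $\one_{I_p}$, the solution at time $T_p$ is $(-\im)^{p-p_0}e_p$. As $\norm{\chi_p-\one_{I_p}}_{L^1}\leq2$, Duhamel's formula shows that the two solutions differ by at most $2\sum_{p\geq p_0}\epsilon_p\leq1/2$ in $\cH^0$. Therefore
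\[
\norm{\cU(T_p,0)\psi}_k\geq\tfrac12\,p^{(\mu+1)k/2}.
\]
Finally $T_p\leq\pi p/(2\epsilon_p)$, whence $\log(2+T_p)\leq Cp^{\mu/\gamma}$.
\end{proof}

\section{Applications}\label{sec:app}

Conditions (Hgap) and (Vg$)_{n,1}$ are checked for the following two models in \cite[Sections 5.1 and 5.2]{MR}. We record what Theorem \ref{thm:an} gives for them.

\subsection{Anharmonic oscillators}
Let $H=-\partial_x^2+x^{2l}$ on $\R$, with an integer $l\geq2$, so that $\kappa=\frac{l-1}{2l}$. Let $V(t,x)$ be a real potential, analytic in time and of order $0\leq m<l-1$ in $x$, with the uniform bounds of \cite[Section 5.1]{MR}. Then $\nu=\frac m{2l}$ and
\[
\norm{\cU(t,s)}_{\cL(\cH^k)}\leq C_k\big(\log(2+|t-s|)\big)^{\frac{kl}{l-1}},\qquad\forall k>0 .
\]

\noindent{\em Comparison with previous results:} the exponent in \cite{MR} is $\frac{kl}{l-1-m}$, which blows up as $m\to l-1$.

\subsection{Zoll manifolds}
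Let $H=1-\Delta$ on a Zoll manifold, so that $\kappa=1/2$ and the $\cH^k$ are the usual Sobolev spaces. Let $V(t)$ be a symmetric pseudodifferential operator of order $0\leq m<1$, analytic in time with the uniform bounds of \cite[Section 5.2]{MR}. Then $\nu=m/2$ and
\[
\norm{\cU(t,s)}_{\cL(\cH^k)}\leq C_k\big(\log(2+|t-s|)\big)^{k},\qquad\forall k>0 .
\]

\noindent{\em Comparison with previous results:} the exponent in \cite{MR} is $\frac k{1-m}$. Thus the bound known for bounded perturbations holds for every order $m<1$. For orders $1\leq m<2$, which are outside our assumptions, a $t^\varepsilon$ bound is proved in \cite{BGMR}.

\end{document}
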